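\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ub}{\overline u}
\newcommand{\db}{\overline d}

\begin{document}

\begin{center}
{\large On the Separation of Flavour Asymmetry from Charge Symmetry Breaking
in the Drell-Yan Process}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the flavour asymmetry of the proton sea can be obtained from
electromagnetic processes without assuming charge symmetry. At leading order,
a ratio of backward Drell-Yan cross sections to structure functions sets an
upper limit on $\ub/\db$ which holds for arbitrary non-negative neutron
distributions. We then prove that, under stated conditions on the proton,
complete $pp$ and $pn$ Drell-Yan and deep inelastic data determine the up and
down distributions of each nucleon separately. The determination of $\db-\ub$
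in both nucleons extends to every order in $\alpha_s$.
\end{abstract}

The deficit in the Gottfried sum found by the New Muon Collaboration (NMC)
\cite{nmc} is usually read as an excess of $\db$ over $\ub$ in the proton.
Following Ellis and Stirling \cite{ellis}, the NA51 \cite{na51}, E866
\cite{e866} and SeaQuest \cite{seaquest} groups found the same excess in the
Drell-Yan process. All of these experiments compare hydrogen with deuterium,
and they rely on charge symmetry to relate the neutron to the proton. Ma
\cite{ma} observed that a breaking of this symmetry could imitate the NMC
effect. Steffens and Thomas \cite{st} showed that NA51 suffers from the same
ambiguity. They concluded that its result is only a lower limit on $\ub/\db$,
and asked how the two effects could be separated.

Ma, Sch\"afer and Greiner \cite{msg} had compared the two explanations in
several reactions, and later proposals are reviewed in Ref.~\cite{lpt}. Models
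give a small breaking in the sea \cite{models}, whereas a global fit with a
one-parameter ansatz preferred $8\%$ \cite{mrst}. The established way to avoid
the neutron is to use the weak interaction, notably the $W^+/W^-$ ratio in $pp$
collisions \cite{pj,star}. Fits which exclude the deuteron have not yet
converged: one finds $\db/\ub$ near unity at $x\sim0.1$ \cite{wma}, while the
CT25 study supports the usual asymmetry \cite{ct25}. The question of which
distributions the data determine without a parametrization has recently been
posed for deep inelastic scattering (DIS) \cite{hanninen}, where the problem is
linear. We know of no corresponding result for the bilinear problem considered
here.

Let $q^+=q+\overline q$, $q_v=q-\overline q$ and $w_q=9e_q^2$, and let $h$ run
over the flavours heavier than $d$. Distributions without a hadron label belong
to the proton, and all are taken at a common scale $Q$. For a target $A$ define
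\begin{align}
F^A(y)&=\sum_q w_q\,q^{+A}(y),\nonumber\\
L^{pA}(x,y)&=\sum_q w_q\left[q(x)\,\overline q^A(y)
+\overline q(x)\,q^A(y)\right].
\label{FL}
\end{align}
At leading order $F_2^A=yF^A/9$, and the Drell-Yan cross section, differential
in $x$ and $y$, is $\sigma^{pA}=4\pi\alpha^2L^{pA}/(81Q^2)$. We work at leading
twist and with one-photon exchange throughout. The flavour asymmetry is
described by $\lambda_s=\ub/\db$ or by $\Delta=\db-\ub$. Charge symmetry
breaking is described by $\delta u=u-d^n$, $\delta d=d-u^n$,
$\delta\ub=\ub-\db^n$ and $\delta\db=\db-\ub^n$.

NA51 worked at $x=y=0.18$. With equal heavy flavours in the two nucleons one
has, for $x=y$,
\be
L^{pp}-L^{pn}=(4\ub-\db)(u-d)-(4u-d)\Delta
+4u\,\delta\db+d\,\delta\ub+4\ub\,\delta d+\db\,\delta u .
\label{na}
\ee
The quoted value $\lambda_s=0.51\pm0.04\pm0.05$ follows when the last four
terms are dropped. It is a lower limit if the breaking enhances the neutron
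sea, which is the case studied in Ref.~\cite{st}. A breaking of the opposite
sign lowers $\lambda_s$. Without an assumption on the neutron, therefore,
Eq.~(\ref{na}) limits $\lambda_s$ in neither direction.

In this letter we remove that assumption, using only the reactions of NA51 and
NMC. We first obtain limits on $\lambda_s$ at a given $x$ from a few
measurements; the main one is Eq.~(\ref{upper}). We then show that the complete
cross sections fix the flavour asymmetry and all four charge symmetry breaking
distributions, and finally we include higher orders.

Our starting point is the ratio
\be
m_A(x,y)=\frac{L^{pA}(x,y)}{F^A(y)} .
\ee
By Eq.~(\ref{FL}) it is an average of the quark and antiquark distributions of
the {\em proton} at $x$. The target supplies only the weights, which are
non-negative and sum to one. We take $x$ in the sea region and $y$ in the
valence region. This is negative $x_F$, the hemisphere opposite to that of E866
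and SeaQuest. (The $x_F$ dependence of such ratios was studied, with charge
symmetry, in Refs.~\cite{kl,pj}.) Put
\be
\beta_A=\frac{d^A(y)}{4u^A(y)+d^A(y)},\qquad
\zeta_A=1-\frac{4u^A(y)+d^A(y)}{F^A(y)},
\ee
so that $\zeta_A$ is the share of antiquarks and heavy flavours in $F^A(y)$.
The $u$ and $d$ quarks of the target contribute $(1-\zeta_A)\mu_A$ to $m_A$,
where
\be
\mu_A=(1-\beta_A)\,\ub(x)+\beta_A\,\db(x).
\label{mu}
\ee

The antiquarks of the target have small weights, but they multiply the large
distributions $u(x)$ and $d(x)$. We control them by a second measurement, with
the proton at a valence point $z$. Let $K$ be any number with $u(x)\le Ku(z)$
and $d(x)\le Kd(z)$. Assume also that no heavy flavour distribution of the
proton at $x$ exceeds the smaller of $\ub(x)$ and $\db(x)$. Then, for every
target,
\be
m_A(x,y)-K\,m_A(z,y)\;\le\;\mu_A\;\le\;\frac{m_A(x,y)}{1-\zeta_A}.
\label{sand}
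\ee
The right inequality holds because every term in $m_A$ is non-negative. For the
left one, note that its left side is the average of $f(x)-Kf(z)$ over the proton
distributions $f$, with the same weights as before. The terms $f=u,d$ are not
positive. The terms $f=\ub,\db$ give at most $(1-\zeta_A)\mu_A$, and the heavy
flavours give at most $\zeta_A\mu_A$.

Applying Eq.~(\ref{sand}) to $A$ and to hydrogen, we find that $R=\mu_A/\mu_p$
lies between
\begin{align}
R_-&=(1-\zeta_p)\,\frac{m_A(x,y)-Km_A(z,y)}{m_p(x,y)},\nonumber\\
R_+&=\frac{1}{1-\zeta_A}\,\frac{m_A(x,y)}{m_p(x,y)-Km_p(z,y)},
\label{Rpm}
\end{align}
the second limit applying when its denominator is positive. If the sea at $y$
and $z$ is negligible, both reduce to the double ratio
\be
R=\frac{\sigma^{pA}(x,y)}{\sigma^{pp}(x,y)}\,\frac{F_2^p(y)}{F_2^A(y)} .
\label{double}
\ee
From Eq.~(\ref{mu}) we have, exactly,
\be
R-1=(\beta_A-\beta_p)\frac{\Delta(x)}{\mu_p},\qquad
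\lambda_s(x)=\frac{\beta_A-R\beta_p}{R-1+\beta_A-R\beta_p},
\label{lam}
\ee
where the second form needs $\beta_A\ne\beta_p$. In contrast with
Eq.~(\ref{na}), the neutron sea at $x$ does not appear. Breaking in the valence
region enters through $\beta_A$, and so it {\em multiplies} $\Delta$. A
symmetric proton sea gives $R=1$ however large the breaking may be.

This leads to a limit which needs no knowledge of the target. {\em If
$R_->1/(1-\beta_p)$, then for arbitrary non-negative target distributions}
\be
\lambda_s(x)\;\le\;\frac{1-\beta_pR_-}{(1-\beta_p)R_-}\;<\;1 .
\label{upper}
\ee
Indeed, $0\le\beta_A\le1$ implies $\mu_A\le\max(\ub,\db)$, and hence
\be
R_-\left[(1-\beta_p)\lambda_s+\beta_p\right]\le\max(\lambda_s,1).
\ee
The left side exceeds $\lambda_s$, so the maximum is $1$, and
Eq.~(\ref{upper}) follows. Apart from measured ratios, only the proton
quantities $\beta_p$, $\zeta_p$ and $K$ enter. Equality holds when $u^A(y)=0$
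and the sea vanishes at $y$ and $z$. If instead $\zeta_A$ is bounded and
$\beta_A$ is known to lie in an interval above $\beta_p$, Eqs.~(\ref{Rpm}) and
(\ref{lam}) limit $\lambda_s$ from both sides.

As an illustration, neglect the sea at $y$ and $z$ and take $d(y)/u(y)=1/4$, so
that $\beta_p=1/17$. If $\lambda_s=1/2$ and charge symmetry holds, a measurement
would give $R=17/12$ for the neutron and $R=17/15$ for the deuteron. From the
first value one could conclude that
\begin{align}
\lambda_s&\le 11/16 &&\text{for an arbitrary neutron},\nonumber\\
0.48<\lambda_s&<0.52 &&\text{if $d^n/u^n$ is within $10\%$ of $u/d$ at $y$}.
\end{align}
Both statements allow any breaking in the sea at $x$. For comparison,
Ref.~\cite{st} estimated that a $10\%$ breaking there moves the NA51 value from
$0.51$ to $0.6$. The deuteron value gives $\lambda_s\le7/8$ with no model of the
deuteron at all. With $\beta_A=1/5$, an error of $1\%$ in that double ratio is an
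error of about $0.02$ in $\lambda_s$.

Once $\lambda_s$ is known, the usual forward ratio
$R_f=\sigma^{pn}(y,x)/\sigma^{pp}(y,x)$ measures the breaking. Neglecting the sea
at $y$, Eq.~(\ref{FL}) gives
\be
\frac{(1-\beta_p)\,\delta\db(x)+\beta_p\,\delta\ub(x)}{\db(x)}
=1-\beta_p+\beta_p\lambda_s-R_f\left[(1-\beta_p)\lambda_s+\beta_p\right].
\label{csv}
\ee

We now turn to the general case, in which $F$ and $L$ are known for all momentum
fractions but no valence distribution is known in advance. We regard $c^+$ and
$b^+$ as given for both nucleons, for instance by tagged DIS, and remove them:
\be
\hat F^A=F^A-\sum_{h=c,b}w_h h^{+A},\qquad
\hat L^{pA}=L^{pA}-\frac12\sum_{h=c,b}w_h\,h^+(x)\,h^{+A}(y).
\ee
For each hadron we use, besides $\Delta$, the combinations
\be
V=4u_v+d_v,\qquad P=u-d,\qquad G=4u^++d^+,\qquad T=G-5s^+ .
\ee
Since $\hat F=G+s^+$, they determine the distributions through
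\begin{gather}
G=\frac{5\hat F+T}{6},\qquad s^+=\frac{\hat F-T}{6},\nonumber\\
u=\frac{G+V}{10}+\frac P5,\quad d=u-P,\quad
\ub=\frac{G-V}{10}-\frac\Delta5,\quad \db=\ub+\Delta .
\label{inv}
\end{gather}

In the products below the first factor is evaluated at $x$ and the second at
$y$. Multiplying out shows that
\be
(4u+d)(4\ub^A+\db^A)-5\,(4u\,\ub^A+d\,\db^A)=4P\Delta^A .
\ee
Add to this the same identity with quarks and antiquarks exchanged. The result
says that $GG^A$ minus ten times the $u,d$ part of $L^{pA}$ equals
$VV^A+8(P\Delta^A+\Delta P^A)$. We also have
$5\hat F\hat F^A+TT^A=6GG^A+30s^+s^{+A}$ and
$2(h\overline h^A+\overline hh^A)=h^+h^{+A}-h_vh_v^A$. Together these give
\begin{align}
E^{pA}(x,y)&\equiv\frac56\hat F(x)\hat F^A(y)-10\hat L^{pA}(x,y)\nonumber\\
&=VV^A+8\,(P\Delta^A+\Delta P^A)+5\sum_hw_h\,h_vh_v^A-\frac16\,TT^A .
\label{E}
\end{align}
The first line is measurable, and no isospin relation has been used.

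Equation (\ref{E}) alone does not fix the distributions. For example, it is
unchanged by $\Delta\to t\Delta$, $P\to P/t$ in both hadrons. We call a set of
proton distributions, continuous on $(0,1)$, {\em admissible} if it has the
following properties.

(a) The functions $u_v$, $d_v$, $h_v$ and $\Delta$ are absolutely integrable.
Their integrals are $2$, $1$, $0$ and a number $I<1/2$.

(b) The valence quarks dominate as $x\to1$. Precisely, $V>0$ near $x=1$, no
non-trivial linear combination $\psi$ of $u_v$ and $d_v$ has zeros arbitrarily
close to $x=1$, and $\Delta/\psi\to0$ and $h_v/\psi\to0$ for each such $\psi$.

(c) Either $\int_\epsilon^1T\,dx\to+\infty$ as $\epsilon\to0$, or $s^+$ is given
for both nucleons. The same alternative is adopted for all sets compared.

The bound on $I$ says only that $\int(u^+-d^+)\,dx>0$. Condition (b) holds if
$d_v/u_v$ approaches its limit as a lower power of $1-x$ than those with which
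$\Delta/u_v$ and $h_v/u_v$ vanish. The first form of (c) holds if the sea grows
at least as $1/x$ and strangeness remains suppressed as $x\to0$.

Our general result is the following. {\em Among admissible sets, $F^p$ and
$L^{pp}$ determine $I$, and they determine whether $\Delta$ vanishes
identically. If $I\neq0$, they determine $u$, $d$, $\ub$, $\db$ and $s^+$ at every
$x$. In that case $F^n$ and $L^{pn}$ determine the same five distributions of an
arbitrary neutron, and hence $\delta u$, $\delta d$, $\delta\ub$ and $\delta\db$.}

To prove it, let a prime denote a second admissible set with the same data. We
first show that $T'=T$. If $s^+$ is given this follows from Eq.~(\ref{inv}).
Otherwise, Eq.~(\ref{E}) and (a) show that $T(x)T(y)-T'(x)T'(y)$ is integrable in
$y$ for each $x$. Choose $x_0$ with $T(x_0)\ne0$. Then $T'(x_0)\neq0$, because $T$
is not integrable, and $T'-kT$ is integrable for $k=T(x_0)/T'(x_0)$. It follows
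that $[T(x)-kT'(x)]\,T(y)$ is integrable in $y$ for every $x$, which forces
$T=kT'$. Thus $(1-k^2)T'$ is integrable, so $k=\pm1$, and the sign of the
divergence selects $k=1$.

The two sets therefore have the same kernel
\be
H(x,y)=E^{pp}+\frac16TT=VV+8\,(P\Delta+\Delta P)+5\sum_hw_h\,h_vh_v .
\label{H}
\ee
The integrals of $V$ and $P$ are $9$ and $1-I$, so that
\begin{align}
\int_0^1dy\,H(x,y)&=9V(x)+8I\,P(x)+8(1-I)\,\Delta(x),\label{single}\\
\int_0^1dx\int_0^1dy\,H(x,y)&=81+16\,I(1-I).\label{sum}
\end{align}
As $I(1-I)$ is strictly increasing for $I<1/2$, we have $I'=I$. Equation
(\ref{sum}) is a sum rule for $\int(\db-\ub)\,dx$ which, unlike the Gottfried sum,
contains no neutron.

Let $S$ be the space of functions spanned by $\Delta$ and the $h_v$, and let $W$
be spanned by $S$, $V$ and $P$. By (b), $V$ and $P$ are independent modulo $S$.
Since $W$ has finite dimension, every linear functional $\ell$ on it is a finite
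combination of values at points. Applying $\ell$ to both arguments of $H$ gives
\be
\ell(V)^2+16\,\ell(P)\,\ell(\Delta)+5\sum_hw_h\,\ell(h_v)^2 .
\ee
If $\Delta\equiv0$ this is never negative. Otherwise we may fix $\ell$ on $S$ with
$\ell(\Delta)=1$, put $\ell(V)=0$ and take $\ell(P)$ large and negative. The sea is
thus flavour symmetric if and only if $H$ is positive semidefinite.

From now on let $I\ne0$. Then $\Delta$ is not a combination of the $h_v$, whose
integrals vanish. The form (\ref{H}) therefore splits into a non-degenerate block
in $V,P,\Delta$ and a positive definite block on the span of the $h_v$. Hence the
functions $H(x,\cdot)$ span all of $W$, and $W'=W$.

Next we show that $S'=S$. Both have codimension two in $W$. If they differed, there
would be a function $\phi$ in $S$ but not in $S'$, and a function $\phi'$ in $S'$
but not in $S$. Condition (b) for the first set gives $\phi/\phi'\to0$ as $x\to1$.
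For the second set it gives $\phi'/\phi\to0$, a contradiction. (Regions dominated
by a few components play a similar role in non-negative matrix factorization
\cite{nmf}.)

Let square brackets denote classes modulo $S$. Reducing $H=H'$ in its second
argument, we obtain
\be
V(x)\,[V]+8\Delta(x)\,[P]=V'(x)\,[V']+8\Delta'(x)\,[P'] .
\label{red}
\ee
Reducing in $x$ as well gives $[V]\otimes[V]=[V']\otimes[V']$, so $[V']=\pm[V]$.
The minus sign would imply $V'/V\to-1$ as $x\to1$, which (b) excludes. Integrating
Eq.~(\ref{red}) over $x$ now gives $I[P]=I[P']$, so $[P']=[P]$. Since $[V]$ and
$[P]$ are independent, Eq.~(\ref{red}) yields $V'=V$ and $\Delta'=\Delta$. Equation
(\ref{single}) then gives $P'=P$, and Eq.~(\ref{inv}) fixes the proton.

For the neutron, regard Eq.~(\ref{E}) at fixed $y$ as an expansion in functions of
$x$. The span of the $h_v$ is known, since it consists of the functions in $S$ with
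zero integral. Modulo this span, $V$, $P$ and $\Delta$ are independent. Under the
first form of (c), $T$ is independent of them all because it is not integrable.
Under the second form the term $TT^n$ is already known. In either case the
coefficients $V^n$, $\Delta^n$, $P^n$ and $T^n$ are unique. With $\hat F^n$ they give
the neutron through Eq.~(\ref{inv}), which completes the proof.

It remains to include radiative corrections. We define
$x,y=(Q/\sqrt s)\,e^{\pm Y}$, where $Y$ is the rapidity of the pair and $\sqrt s$ the
collision energy, and take moments with weights $x^{N_1-1}y^{N_2-1}$. Convolutions
then become products. At next-to-leading order the quark-gluon channels contain the
quarks only through $F$ \cite{kubar}. Without the Born prefactor,
\be
\sigma^{pA}=C_{q\overline q}\,L^{pA}+C_{qg}\,F^p(N_1)\,g^A(N_2)
+C_{gq}\,g^p(N_1)\,F^A(N_2).
\ee
The coefficients are analytic in $N_1$ and $N_2$, and $C_{q\overline q}$ does not
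vanish identically. If the gluon distributions are known, $F_2^A$ gives $F^A$ and
this equation gives $L^{pA}$. The whole result then holds at this order, still with
data at a single scale.

At an arbitrary order we use the scale dependence instead, and the gluon need not
be given. Consider massless QCD with $n_f=3$, $4$ or $5$, a known coupling, and
coefficient and splitting functions of any fixed order. Let two sets, each with
absolutely convergent second moments, give the same $F_2^A$ and $\sigma^{pA}$ for
$A=p,n$ and all $Q\ge Q_0$. Write $a=\alpha_s(Q)/\alpha_s(Q_0)$.

We need the standard solution of the evolution equations \cite{evol}. Every
non-singlet moment, including that of the total valence, has the form
\be
f(N,Q)=a^{d_{ns}(N)}\,[1+O(a)]\,\tilde f(N).
\label{tilde}
\ee
The pair $(\Sigma,g)$, with $\Sigma=\sum_qq^+$, is a sum of two modes behaving as
$a^{d_\pm(N)}[1+O(a)]$, provided $d_+-d_-$ is not an integer. Each mode has a
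non-zero quark component. At $N=2$ the exponents are
\be
d_-=0,\qquad d_{ns}=\frac{32}{99-6n_f},\qquad d_+=\frac{32+6n_f}{99-6n_f}.
\ee
By continuity, on some interval of $N$ just above $2$,
\be
d_-<d_{ns}<d_+<d_-+1 .
\label{order}
\ee
The $\tilde f$, together with $\Sigma(Q_0)$, are the quark distributions at $Q_0$ in
the factorization scheme where non-singlet evolution has only its one-loop term.
Their valence numbers are the usual ones. We impose admissibility, and $I\neq0$, in
this scheme.

The difference between the moments of $F_2^A$ for the two sets is a sum of three
modes, with exponents $d_-$, $d_{ns}$ and $d_+$, and it vanishes for all $Q$. Dividing
by $a^{d_-}$ and letting $a\to0$ shows that the first mode is absent. Repeating the
step removes the other two. So $\Sigma^A$, $g^A$ and $\tilde F^A$ are the same for
both sets.

In the difference of the Drell-Yan moments, the terms with two singlet factors now
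cancel exactly. Those with one singlet factor cancel at lowest order, where the other
factor is the non-singlet part of $F$. At higher orders they are
$O(a^{1+d_-(N_1)+d_{ns}(N_2)})$, or the same with $N_1$ and $N_2$ exchanged. By
Eq.~(\ref{order}) they are negligible compared with the terms having two non-singlet
factors. Therefore
\be
0=\lim_{a\to0}a^{-d_{ns}(N_1)-d_{ns}(N_2)}\left(\sigma^{pA}-\sigma'^{\,pA}\right)
=\tilde L^{pA}-\tilde L'^{\,pA}.
\ee
The moments are analytic for ${\rm Re}\,N>2$, so equality on an interval implies
equality of the functions of $x$ and $y$. The two sets thus have the same $\tilde F$
and $\tilde L$, and the proof above applies. {\em At every order, the $u$, $d$, $\ub$
and $\db$ distributions of both nucleons are determined in this scheme.}

Equation (\ref{tilde}) converts them to the $\overline{\rm MS}$ scheme. It gives $u^+$,
$d^+$ and $u_v-d_v$, and hence $\db-\ub$, for each nucleon at every scale and order. It
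also gives $u_v+d_v$ through next-to-leading order. Beyond that order this last
combination mixes with $\sum_hh_v$ \cite{catani}, which must then be supplied for the
conversion.

The two results have different uses. The uniqueness statement assumes exact data over
the whole kinematic range, and we do not claim that the inversion is stable. In
Eq.~(\ref{sum}), for instance, $I=0.12$ is only a $2\%$ effect. The all-order argument
also leaves QED out of the evolution. The limits (\ref{Rpm}) and (\ref{upper}) need only
a few ratios, but they rest on positivity and are proved at leading order. Their
independence of the target sea at $x$ does persist to all orders, because
$\sigma^{pA}(x,y)$ and $F_2^A(y)$ involve the target only at momentum fractions of at
least $y$.

We have analysed no data, since the hydrogen and deuterium experiments cited above do not
reach sufficiently negative $x_F$. The point $x=0.18$, $y=0.6$ is the mirror image of one
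inside the SeaQuest acceptance. It would be reached at $Q\simeq5$~GeV by a similar
spectrometer, with a deuteron beam of 120~GeV per nucleon on hydrogen. The point $(z,y)$
at the same $Q$ requires a second, lower, beam energy.

To summarise, the ambiguity found in Ref.~\cite{st} can be resolved with the same
reactions in which it arose. Backward Drell-Yan rates, divided by the corresponding
structure functions, set an upper limit on $\ub/\db$ which no charge symmetry breaking
can evade, and they limit it from both sides given modest information on the valence
quarks of the target. For an admissible proton with a non-zero integrated asymmetry, the
complete cross sections determine the light quarks of the proton and of the neutron
independently. No parametrization, weak probe or isospin relation is required.

\begin{thebibliography}{99}
\bibitem{nmc} NMC, P. Amaudruz et al., Phys. Rev. Lett. 66 (1991) 2712;
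M. Arneodo et al., Phys. Rev. D 50 (1994) R1.
\bibitem{ellis} S.D. Ellis and W.J. Stirling, Phys. Lett. B 256 (1991) 258.
\bibitem{na51} NA51, A. Baldit et al., Phys. Lett. B 332 (1994) 244.
\bibitem{e866} E866, R.S. Towell et al., Phys. Rev. D 64 (2001) 052002.
\bibitem{seaquest} SeaQuest, J. Dove et al., Nature 590 (2021) 561;
SeaQuest Collaboration, arXiv:2512.17564.
\bibitem{ma} B.-Q. Ma, Phys. Lett. B 274 (1992) 111.
\bibitem{st} F.M. Steffens and A.W. Thomas, {\em On the Interpretation of the NA51
Experiment}, ADP-96-12/T215 (1996).
\bibitem{msg} B.-Q. Ma, A. Sch\"afer and W. Greiner, Phys. Rev. D 47 (1993) 51.
\bibitem{lpt} J.T. Londergan, J.-C. Peng and A.W. Thomas, Rev. Mod. Phys. 82 (2010)
2009, arXiv:0907.2352.
\bibitem{models} C.J. Benesh and J.T. Londergan, Phys. Rev. C 58 (1998) 1218;
F.-G. Cao and A.I. Signal, hep-ph/0001146.
\bibitem{mrst} A.D. Martin, R.G. Roberts, W.J. Stirling and R.S. Thorne,
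hep-ph/0308087.
\bibitem{pj} J.-C. Peng and D.M. Jansen, hep-ph/9508243.
\bibitem{star} STAR, J. Adam et al., Phys. Rev. D 103 (2021) 012001.
\bibitem{wma} W. Ma, S. Yang, M. Xie, M. Liu, L. Han and C.-P. Yuan, arXiv:2510.08941.
\bibitem{ct25} A. Ablat et al., arXiv:2610.20940.
\bibitem{hanninen} H. H\"anninen, arXiv:2609.11896.
\bibitem{kl} S. Kumano and J.T. Londergan, Phys. Rev. D 46 (1992) 457.
\bibitem{nmf} D. Donoho and V. Stodden, in Advances in Neural Information Processing
Systems 16 (2004).
\bibitem{kubar} J. Kubar, M. Le Bellac, J.L. Meunier and G. Plaut, Nucl. Phys. B 175
(1980) 251.
\bibitem{evol} W. Furmanski and R. Petronzio, Z. Phys. C 11 (1982) 293;
A. Vogt, Comput. Phys. Commun. 170 (2005) 65.
\bibitem{catani} S. Catani, D. de Florian, G. Rodrigo and W. Vogelsang, Phys. Rev.
Lett. 93 (2004) 152003.
\end{thebibliography}

\end{document}
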